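\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{statement}{Statement}

\title{Exact Hamiltonians of the Coupling Flows\\ in Calogero--Ruijsenaars Systems\\ or\\ What is Conjugate to a Coupling Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A change of the coupling $g$ of an integrable system is generated by a function $T(p,q|g)$ on its phase space. In the Calogero--Ruijsenaars family, Mironov and Morozov found $T$ for two particles, and to first order in $g$ for $N$ rational Calogero particles. We find it exactly for all $N$. In the four rational and hyperbolic models
$$T=\arg\det\big(\LL^{N-1}v,\dots,\LL v,v\big),$$
where $\LL$ is the Lax matrix and $v$ is an explicit vector. This function is regular on the whole phase space and invariant under $p,q$-duality. In the elliptic Calogero and Ruijsenaars models, the flow that preserves the Seiberg--Witten periods is generated by a sum of Abelian integrals of the third kind and the logarithm of a determinant of eigenvectors. For rational and hyperbolic Calogero models of arbitrary reduced root systems, the generators are the phases of the classical limits of the shift operators. They give elementary solutions of the Whitham equations in the space of couplings.
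\end{abstract}

\section{Introduction}

In action-angle variables an integrable system is free. Its interaction is stored in a canonical transformation, and the dependence of this transformation on a coupling is described by one function $T$. Mironov and Morozov \cite{MM} proposed to study integrable systems through these functions. The same object is known in the theory of driven systems as the adiabatic gauge potential \cite{AGP}.

With one degree of freedom, $T$ is given by a quadrature. With more, it solves an overdetermined system of partial differential equations. In \cite{MM} (see also \cite{M}) it was computed for the two-particle rational and hyperbolic Calogero and Ruijsenaars models. For $N$ rational Calogero particles, the first term of the series in $g$ was given, with a recursion for the others. No example with several couplings was worked out.

Several other works come close to this problem. Ruijsenaars \cite{R88} constructed the action-angle maps of the non-elliptic models at fixed coupling; see also \cite{BGM} for the rational case. Their generating function was identified in \cite{GK} with the critical value of a superpotential in $N(N-1)/2$ auxiliary variables. This determines $T$ implicitly, through a solution of nested Bethe equations. For the elliptic models, Kuznetsov, Nijhoff and Sklyanin \cite{KNS} separated the variables for all $N$, and found the generating function of the separating map for $N=2,3$.

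Here we obtain closed formulas for $T$ in three settings:
\begin{itemize}
\item the four rational and hyperbolic $N$-particle models, globally on the real phase space, together with the exact duality relation (Statement \ref{stA});
\item the elliptic $N$-particle Calogero and Ruijsenaars models, near a generic point of the complex phase space (Statement \ref{stE});
\item the rational Calogero models of all finite reflection groups and the hyperbolic ones of all reduced crystallographic root systems, globally and with all couplings independent (Statement \ref{stW}).
\end{itemize}
To our knowledge these formulas are new. The first two follow from a single trace identity, which is derived in the next section.

\section{Coupling flow from the Lax representation}

\subsection{The generator}

We use the bracket $\{A,B\}=\partial_pA\cdot\partial_qB-\partial_qA\cdot\partial_pB$, so that $\dot A=\{H,A\}$ along the flow of $H$. We write $q_{jk}=q_j-q_k$, and similarly for other vectors. Derivatives in couplings are taken at fixed $p,q$ unless stated otherwise.

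Let $(p,q)\mapsto(P,Q)$ be a family of canonical maps such that the $P_k$ are integrals of motion. Its generator \cite{MM} is defined, up to a function of $g$, by
\begin{equation}\label{defT}
\partial_gP_k=\{T,P_k\},\qquad \partial_gQ_k=\{T,Q_k\}.
\end{equation}
Equivalently, the form
\begin{equation}\label{dF}
dF=p\cdot dq+Q\cdot dP+T\,dg
\end{equation}
is closed. The first half of (\ref{defT}) fixes $T$ up to a function of $P$ and $g$, which corresponds to the choice of origin for $Q$. For several couplings the compatibility (Whitham) equations are\footnote{In \cite{MM} the derivatives are taken at fixed $P,Q$. Since $\partial_{g_a}|_{p,q}=\partial_{g_a}|_{P,Q}+\{T_a,\cdot\}$, this reverses the sign of the bracket in (\ref{Wh}).}
\begin{equation}\label{Wh}
\partial_{g_a}T_b-\partial_{g_b}T_a-\{T_a,T_b\}=0 .
\end{equation}

\subsection{Lax operators}

In this section all dynamical variables are complex, and the coupling is $\eta=ig$. For $\mu>0$ and $\operatorname{Re}\ell>0$ put
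$$
s(x)=\frac2\mu\sinh\frac{\mu x}2,\qquad
\theta(x)=s(x)\prod_{n\ge1}\frac{(1-e^{\mu(x-n\ell)})(1-e^{-\mu(x+n\ell)})}{(1-e^{-\mu n\ell})^2},
$$
$$
E(x)=\frac{\theta'(x)}{\theta(x)},\qquad \varphi(x,z)=\frac{\theta(x+z)}{\theta(x)\theta(z)}=\frac1z+E(x)+O(z).
$$
Both $E(z)$ and $\varphi(x,z)$ have period $2\pi i/\mu$ in $z$, while $E(z+\ell)=E(z)+\mu$ and $\varphi(x,z+\ell)=e^{\mu x}\varphi(x,z)$. We need the standard addition formula
\begin{equation}\label{add}
\varphi(x,z)\varphi(y,z)=\varphi(x+y,z)\big[E(z)+E(x)+E(y)-E(x+y+z)\big].
\end{equation}
Let $e=(1,\dots,1)^t$. Define the $N\times N$ matrix $C(z)$ by $C_{jj}=E(z)$ and $C_{jk}=\varphi(q_{jk},z)$ for $j\ne k$. Its residue at $z=0$ is $ee^t$, and $C(-z)=-C(z)^t$.

The Lax operators \cite{Kr,R87} are listed below, with three auxiliary quantities $h,\rho,\chi$. Here $\lambda(z)$ is an eigenvalue of $L(z)$. For the Calogero model
\begin{equation}\label{LC}
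L(z)=\diag(p)+\eta\big(C(z)-E(z)\big),\qquad h=\lambda,\qquad \rho=\chi=1 .
\end{equation}
For the Ruijsenaars model
\begin{equation}\label{LR}
\begin{gathered}
L_{jk}(z)=\frac{\varphi(q_{jk}+\eta,z)}{\varphi(\eta,z)}\,b_k,\qquad
b_k=e^{p_k}\prod_{j\ne k}f(q_{kj}),\qquad f(x)^2=\frac{\theta(x+\eta)\theta(x-\eta)}{\theta(x)^2},\\
h=\log\lambda,\qquad \rho=\prod_{j<k}f(q_{jk}),\qquad \chi=\lambda^N\varphi(\eta,z)^{N-1},
\end{gathered}
\end{equation}
with $f$ even.

\subsection{The coupling derivative is a trace}

Fix a generic point $z_0$ and a simple eigenvalue of $L(z_0)$, with spectral projector $\Pi$. Take $h=h(z_0)$ as the Hamiltonian, and denote the derivative along its flow by a dot. Put
\begin{equation}\label{M}
M_{jk}(z)=\Pi_{jk}\,C_{jk}(z-z_0)+\delta_{jk}\big(\Pi C(z_0)\big)_{jj}.
\end{equation}

\begin{statement}\label{stL}
In both models
\begin{equation}\label{Lax}
\dot L(z)=[M(z),L(z)],\qquad M(0)e=0,
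\end{equation}
and
\begin{equation}\label{trace}
\tr M(0)+\frac{d}{dt}\log\rho=\big(\partial_\eta h-\partial_z\log\chi\big)\big|_{z=z_0}.
\end{equation}
\end{statement}

Lax equations of this kind follow from the known dynamical $r$-matrices \cite{rm}, and $M(0)e=0$ is a version of the sum rule of \cite{sum}. We verify them directly because the diagonal of $M$ matters. The useful point is (\ref{trace}). By Liouville's formula, $\tr M$ is the time derivative of the logarithm of a determinant of solutions of $\dot\psi=M\psi$. Hence $\partial_\eta h$ can be integrated along the flow, as (\ref{defT}) requires.

We begin with the part of the derivation common to both models. First-order perturbation theory gives $\delta\lambda=\tr(\Pi\,\delta L)$, so $\dot q_j=\Pi_{jj}$. The relation $C(-z_0)=-C(z_0)^t$ gives $M(0)e=0$. For a vector $b$ with nonzero entries and $B=\diag(b)$, it also gives
\begin{equation}\label{left}
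\big(b^tM(0)\big)_j=b_j\big(\Pi C-B^{-1}CB\,\Pi\big)_{jj},\qquad C=C(z_0).
\end{equation}
The only pole of $M$ modulo periods is at $z_0$. Its residue $\Pi$ commutes with $L(z_0)$, so $Z(z)=\dot L-[M,L]$ is regular there. With $q$ understood as a diagonal matrix,
\begin{equation}\label{qp}
L(z+\ell)=e^{\mu q}L(z)e^{-\mu q},\qquad M(z+\ell)=e^{\mu q}M(z)e^{-\mu q}+\mu\dot q .
\end{equation}
Therefore $Z_{jk}(z+\ell)=e^{\mu q_{jk}}Z_{jk}(z)$. Finally, consider an entire function of period $2\pi i/\mu$ that is multiplied by $e^{\mu x}$ under $z\to z+\ell$. By Fourier expansion it vanishes for generic $x$, and it is constant for $x=0$.

\subsubsection{The Calogero case}

We have $\eta[\Pi,C]_{jj}=[\Pi,L(z_0)]_{jj}=0$. Thus (\ref{left}) with $b=e$ gives $e^tM(0)=0$, and $M(0)$ commutes with the residue $\eta(ee^t-1)$ of $L$. So $Z$ is entire, and hence a constant diagonal matrix.

To evaluate it, put $z=z_0+\varepsilon$ and use
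$$
\varphi(x,\varepsilon)\varphi(-x,z_0+\varepsilon)=\Big(\frac1\varepsilon-E(z_0)\Big)\varphi(-x,z_0)+\varphi'(-x,z_0)+O(\varepsilon),
$$
where the prime refers to the first argument. In $[M,L]_{jj}$ the first term contributes a multiple of $[\Pi,L(z_0)]_{jj}=0$. The second contributes
$$
\eta\sum_{k\ne j}\big(\Pi_{jk}\varphi'(q_{kj},z_0)-\Pi_{kj}\varphi'(q_{jk},z_0)\big)=-\tr\big(\Pi\,\partial_{q_j}L(z_0)\big)=\dot p_j .
$$
Hence $Z=0$. Moreover $\tr M(0)=\tr\Pi\big(C(z_0)-E(z_0)\big)=\partial_\eta\lambda$, which is (\ref{trace}).

\subsubsection{The Ruijsenaars case}

We work with $\Lambda=\varphi(\eta,z)L$, whose only pole is at $z=0$, with residue $eb^t$. The entries of $\dot\Lambda-[M,\Lambda]$ have the generic multipliers $e^{\mu(q_{jk}+\eta)}$. The residue of this matrix at $z=0$ is $e\big(\dot b^t+b^tM(0)\big)$, so it suffices to show that this residue vanishes.

Put $G(x)=E(x+\eta)-E(x)$, with the convention $G(0)=E(\eta)$, and
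$$u_{jk}=(\log f)'(q_{jk})=\tfrac12\big(G(q_{jk})-G(q_{kj})\big).$$
Let $\partial'_j$ be the derivative in $q_j$ at fixed $b$. For all $j,k,l$, including coinciding indices, (\ref{add}) gives
$$
C_{kj}\Lambda_{jl}-\Lambda_{kj}(B^{-1}CB)_{jl}=\Lambda_{kl}\big[G(q_{jl})-G(q_{kj})\big]+\partial'_j\Lambda_{kl}.
$$
Set $z=z_0$, multiply by $\Pi_{lk}$, sum over $k,l$ and divide by the eigenvalue of $\Lambda$. The result is
$$
\big(\Pi C-B^{-1}CB\,\Pi\big)_{jj}=2\sum_{k\ne j}u_{jk}\Pi_{kk}+\partial'_jh .
$$
On the other hand, Hamilton's equations give $\dot p_j=-\partial'_jh-\sum_{k\ne j}u_{jk}(\Pi_{jj}+\Pi_{kk})$, so that
$$
\frac{\dot b_j}{b_j}=\dot p_j+\sum_{k\ne j}u_{jk}(\Pi_{jj}-\Pi_{kk})=-\partial'_jh-2\sum_{k\ne j}u_{jk}\Pi_{kk}.
$$
By (\ref{left}), $\dot b^t+b^tM(0)=0$. This proves (\ref{Lax}).

Next apply (\ref{add}) to each term with $j\neq k$ in $\sum_jC_{kj}\Lambda_{jl}$, and use
$\partial_\eta\log b_l=\frac12\sum_{j\ne l}\big(E(q_{lj}+\eta)-E(q_{lj}-\eta)\big)$. One obtains\footnote{This identity is closely related to the factorization formulas for Lax operators \cite{fact}.}
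$$
(C\Lambda)_{kl}=(\partial_\eta-N\partial_z)\Lambda_{kl}
+\Lambda_{kl}\Big[E(\eta)+\sum_{j\ne k}E(q_{kj})-\frac12\sum_{j\ne l}\big(E(q_{lj}+\eta)+E(q_{lj}-\eta)\big)\Big].
$$
Contracting with $\Pi$ as before, we get at $z=z_0$
$$
\tr\Pi C=(\partial_\eta-N\partial_z)\big(h+\log\varphi(\eta,z)\big)+E(\eta)-\sum_k\dot q_k\sum_{j\ne k}u_{kj}.
$$
The last double sum is $\frac d{dt}\log\rho$. Also $\tr M(0)=\tr\Pi C-E(z_0)$, and
$$\partial_\eta\log\varphi(\eta,z)+E(\eta)-E(z)=\partial_z\log\varphi(\eta,z).$$
Together these give (\ref{trace}), and Statement \ref{stL} is proved.

\section{Some conceptual remarks}

There are two reasons to expect a determinant in $T$. Neither is used in the proofs.

(a) In the Hamiltonian reduction of \cite{KKS}, the Calogero coupling is the level of a moment map. By the Duistermaat--Heckman theorem \cite{DH}, a change of a central level is governed by the line bundle of the corresponding character. For $U(N)$ this character is the determinant. The particular determinant that appears below is a familiar semi-invariant of a matrix and a vector; see, for example, \cite{GG}.

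(b) Quantum Calogero models have the shift operators of Opdam and Heckman \cite{shift}, which satisfy $\hat H(g+\hbar)\hat K=\hat K\hat H(g)$. At first order in $\hbar$ this reads $\{H,K\}=-i(\partial_gH)K$. So $\arg K$ obeys the equation $\partial_gH=\{T,H\}$.

The formulas of the next section bear on several questions listed in section 3 of \cite{MM}. The duality relation asked for in (iii) is (\ref{dual}). Statement \ref{stW} gives explicit flat connections of the kind considered in (iv). Statement \ref{stE} expresses $T$ through Seiberg--Witten data and theta functions, with the flat moduli held fixed, which concerns (v), (vi) and (viii).

\section{Exact generators for particular families}

\subsection{$N$-particle rational and hyperbolic models}

\subsubsection{The duality map}

We label the four models by $\beta,\mu\in\{0,1\}$. Calogero models have $\beta=0$ and Ruijsenaars models have $\beta=1$. Rational models have $\mu=0$, with $s(x)=x$, and hyperbolic ones have $\mu=1$. The variables are real, $q_1>\dots>q_N$, and $g>0$. For $\beta=\mu=1$ we also require $g<2\pi$. Define a Hermitian matrix $\LL=\LL_{\beta\mu}(p,q|g)$ and a positive vector $v=v_{\beta\mu}(p,q|g)$ by
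\begin{equation}\label{Lv}
\begin{aligned}
\beta=0:&\quad \LL_{jj}=p_j,\quad \LL_{jk}=\frac{ig}{s(q_{jk})}\ \ (j\ne k), && v_j=e^{\mu q_j/2},\\
\beta=1:&\quad \LL_{jk}=\sqrt{b_jb_k}\,\frac{s(ig)}{s(q_{jk}+ig)}, && v_j=\sqrt{b_j}\,e^{\mu q_j/2},
\end{aligned}
\end{equation}
where $b_j=e^{p_j}\prod_{k\ne j}|s(q_{jk}+ig)/s(q_{jk})|$. Put $X_0(q)=\diag(q_j)$ and $X_1(q)=\diag(e^{q_j})$.

We use the following theorem of Ruijsenaars \cite{R88}. There are a unique unitary matrix $U$ and unique real $P,Q$ with $P_1>\dots>P_N$ such that
\begin{equation}\label{Ruij}
U^\dagger\LL U=X_\beta(P),\qquad U^\dagger X_\mu(q)U=\overline{\LL_{\mu\beta}(Q,P|g)},\qquad U^\dagger v=v_{\mu\beta}(Q,P|g).
\end{equation}
The map $(p,q)\mapsto(P,Q)$ is a canonical diffeomorphism onto $\{P_1>\dots>P_N\}\times\mathbb R^N$. Since the spectrum is simple, it is also analytic in $g$. These $P,Q$ are the dressed variables of \cite{MM}. The dual model is $(\mu,\beta)$, with momenta $Q$ and coordinates $P$.

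\subsubsection{The generator}

\begin{statement}\label{stA}
For every $N$ and each of the four models, the determinant
$$K=\det\big(\LL^{N-1}v,\dots,\LL v,v\big)$$
has no zeros. The real-analytic function $T_{\beta\mu}=\arg K$ satisfies both halves of (\ref{defT}). Moreover, modulo $2\pi$,
\begin{equation}\label{dual}
T_{\beta\mu}(p,q|g)=\arg\det U=T_{\mu\beta}(Q,P|g).
\end{equation}
\end{statement}

By (\ref{Ruij}), $K$ is the product of $\det U$, the positive entries of $U^\dagger v$, and a positive Vandermonde determinant. So $K\ne0$, and $\arg K=\arg\det U$ has a global branch on the contractible phase space. In the same way, the complex conjugate of the dual determinant equals $\det U^\dagger\cdot\det(X_\mu^{N-1}v,\dots,v)$, and the second factor is positive. This proves (\ref{dual}).

Now degenerate Statement \ref{stL}, keeping $\mu>0$ at first. As $\ell\to\infty$, we have $\theta\to s$ and $\varphi(x,z)\to E(x)+E(z)$, where now $E(x)=\frac\mu2\coth\frac{\mu x}2$. Since $\varphi(x,-\infty)=e^{-\mu x/2}/s(x)$, both Lax operators satisfy
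$$L_{jk}(-\infty)=v_j^{-1}\LL_{jk}v_k .$$
Let $z_0\to-\infty$. Then $h$ tends to one of the $P_k$, the term $\partial_z\log\chi$ tends to zero, and $M(z)$ tends to a matrix $M$ independent of $z$. Then let $z\to-\infty$ and, for the rational models, $\mu\to0$. All these limits commute with derivatives in $p,q,\eta$, because the matrices converge locally uniformly in these complex variables and the limiting eigenvalue is simple. Along the flow of $P_k$, with $L=L(-\infty)$, we obtain
$$
\dot L=[M,L],\qquad Me=0,\qquad \tr M=-i\,\partial_gP_k-\frac d{dt}\log\rho .
$$
Each vector $L^ne$ thus obeys $\dot\psi=M\psi$, and
$$
\frac d{dt}\log\det(L^{N-1}e,\dots,e)=\tr M .
$$
This determinant is $K/\prod_jv_j$, and $v_j$ and $\rho$ are positive. Taking imaginary parts gives $\{P_k,T\}=-\partial_gP_k$, which is the first half of (\ref{defT}).

For the second half, let $T_0$ be a generator of the family of maps (\ref{Ruij}). It exists because the phase space is contractible. We have just shown that $\{T-T_0,P_k\}=0$.

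Apply the same result to the dual model. Its actions are the $q_j$, its bracket is the opposite of ours, and by (\ref{dual}) its function $T$ is the same as ours. Hence $\partial_gq_j|_{P,Q}=-\{T,q_j\}$. The definition of $T_0$ gives $\partial_gq_j|_{P,Q}=-\{T_0,q_j\}$. So $T-T_0$ does not depend on $p$.

Since $T-T_0$ commutes with $\tr\LL^2$ and $\tr\LL$, we have $\sum_jp_j\partial_{q_j}(T-T_0)=0$ for $\beta=0$ and $\sum_jb_j\partial_{q_j}(T-T_0)=0$ for $\beta=1$. These hold for all $p$, so $T-T_0$ depends on $g$ only. Statement \ref{stA} is proved.

\subsubsection{Generating functions and examples}

In three of the models $T$ also gives the finite transformation. For $\beta=0$, rescaling $p$ and $g$ by a common factor rescales $P$ and leaves $q,Q,T$ unchanged. For $\mu=0$, rescaling $q$ and $g$ rescales $Q$ and leaves $p,P,T$ unchanged. In each case the closed form (\ref{dF}) is homogeneous of degree one, and Euler's formula gives
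\begin{equation}
F=P\cdot Q+gT\quad(\beta=0),\qquad\qquad F=p\cdot q+gT\quad(\mu=0).
\end{equation}

For $N=2$, with $p=p_{12}$ and $q=q_{12}$, one finds
$$
\begin{aligned}
T_{00}&=\arg(pq+2ig),& T_{01}&=\arg\big(p\tanh\tfrac q2+ig\big),\\
T_{10}&=\arg\big(q\tanh\tfrac p2+ig\big),& T_{11}&=\tfrac g2+\arg\big(\tanh\tfrac p2\tanh\tfrac q2\cos\tfrac g2+i\sin\tfrac g2\big).
\end{aligned}
$$
These have the form of the $SU(2)$ expressions of \cite{MM}, where the coupling is imaginary and normalized differently. The conservation laws noticed there, such as $PQ=pq$, are the case $N=2$ of (\ref{dual}). For $N$ rational Calogero particles, first-order perturbation theory for $U$ gives $T=g\sum_{j\ne k}(p_{jk}q_{jk})^{-1}+O(g^3)$ modulo $\pi$. This is the leading term found in \cite{MM}.

For three Calogero particles put $E=s'/s$ and $y_j=p_j+ig\sum_{k\ne j}E(q_{jk})$. The determinant $\det(L^2e,Le,e)$ is unchanged when multiples of $1$ and $ee^t$ are added to $L$. Expanding it gives
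\begin{equation}\label{three}
T=\arg\Big[y_{12}y_{13}y_{23}+ig\big(y_{12}^2E(q_{12})+y_{23}^2E(q_{23})+y_{31}^2E(q_{31})\big)\Big].
\end{equation}

For $N=2$ the generator of a self-dual model is symmetric in $p$ and $q$ \cite{MM}. Formula (\ref{three}) shows that this fails for $N=3$. In the rational model the bracket behaves as $2(ig/q_{12})^3$ when $q_{12}\to0$, so $T\to\pi/2$ modulo $\pi$. Symmetry would force its real part to vanish at $p_1=p_2$. There, however, the real part equals
$$-g^2p_{13}\big(q_{13}^{-1}+q_{23}^{-1}\big)\big(4q_{12}^{-1}-q_{13}^{-1}+q_{23}^{-1}\big).$$
The relation valid for all $N$ is (\ref{dual}), with bare variables on one side and dressed variables on the other.

\subsection{$N$-particle elliptic Calogero and Ruijsenaars models}

We return to (\ref{LC}) and (\ref{LR}). Let $\Gamma$ be the normalization of the curve $\det(\lambda-L(z))=0$ over the torus with periods $2\pi i/\mu$ and $\ell$. Generically it is connected and has genus $N$ \cite{Kr,KZ}. Choose the cycles $A_1,\dots,A_N$ of a canonical basis, avoiding multiple eigenvalues, the points over $z=0$, and the zeros and poles of $\chi$. The actions are the Seiberg--Witten periods (see \cite{KP})
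\begin{equation}
a_k=\oint_{A_k}h\,dz .
\end{equation}
When $p,q,\eta$ vary, we keep the $z$-projections of the contours and of their base points fixed.

Let $c(\gamma)$, $\gamma\in\Gamma$, be the eigenvector of $L$ normalized by $c_N=1$. Let $\gamma_s$ be its poles, listed with multiplicity. They are the separated variables of \cite{KNS}. Generically there are $N$ points $o_1,\dots,o_N$ over $z=0$, and the matrix
$$\Psi=\big(c(o_1),\dots,c(o_N)\big)$$
is finite and invertible.\footnote{These are analytic conditions, so it suffices to check them for small $\eta$. Apply degenerate perturbation theory at $z=0$ to $L$, respectively $\Lambda$. As $\eta\to0$, the eigenvectors other than $e$ become $c_j\propto(x-p_j)^{-1}$ with $\sum_j(x-p_j)^{-1}=0$, respectively $c_j\propto(x-b_j)^{-1}$ with $\sum_jb_j(x-b_j)^{-1}=0$. The $N-1$ roots $x$ are generically distinct.} One of its columns is $e$, and we number the points so that $c(o_N)=e$.

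Let $\omega$ be the unique differential of the third kind on $\Gamma$ with poles only at the $o_j$ and with
\begin{equation}\label{om}
\operatorname{res}_{o_N}\omega=N-1,\qquad \operatorname{res}_{o_j}\omega=-1\ \ (j<N),\qquad \oint_{A_k}(\omega+d\log\chi)=0 .
\end{equation}
Put $\kappa=\frac{\mu}{2\pi i}\oint\omega$, integrated over the full preimage of a circle $\operatorname{Re}z=\mathrm{const}$, oriented upwards. Both $\omega$ and $\kappa$ depend only on $\eta$ and the integrals of motion.

\begin{statement}\label{stE}
Near a generic point of the complex phase space, in both elliptic models and for every $N$, the function
\begin{equation}\label{Tell}
\TT=\sum_s\int^{\gamma_s}\omega+\kappa\,q_N-\log\big(\rho\det\Psi\big)
\end{equation}
satisfies the identity of differentials on $\Gamma$
\begin{equation}\label{ident}
\big(\partial_\eta h-\{\TT,h\}\big)\,dz=\omega+d\log\chi .
\end{equation}
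Consequently $\partial_\eta a_k=\{\TT,a_k\}$ for all $k$. Thus $T=i\TT$ generates the flow in $g$ with $P_k=a_k$.
\end{statement}

The lower limits in (\ref{Tell}) may be any points that depend only on the curve. Changing them adds a function of the actions and of $\eta$. The angles $Q_k$ may be chosen at one value of $g$ and transported by (\ref{defT}).

For the proof, take a generic point $\gamma_0\in\Gamma$ over $z_0$ and consider the flow of $h(\gamma_0)$. By (\ref{Lax}), the curve does not move and
$$\dot c=Mc-wc,\qquad w=(Mc)_N .$$
Since $M(0)e=0$, we have $w(o_N)=0$. Liouville's formula gives
\begin{equation}\label{Liou}
\frac d{dt}\log\det\Psi=\tr M(0)-\sum_{j<N}w(o_j).
\end{equation}

The function $w$ can have poles only over $z_0$ and at the $\gamma_s$. Over $z_0$ its residue is $(\Pi c)_N$, which is $1$ at $\gamma_0$ and $0$ on the other sheets. Near a pole of $c$ of order $m$, write $c=(\xi-\xi_s(t))^{-m}\tilde c$, where $\xi$ is a local coordinate and $\tilde c$ is regular and nonzero. Generically $m$ is locally constant. The equation for $\dot c$ then shows that
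$$w=-\frac{m\,\dot\xi_s}{\xi-\xi_s}+O(1).$$
By (\ref{qp}), $w$ has period $2\pi i/\mu$ and increases by $\mu\dot q_N$ under $z\to z+\ell$.

Cut $\Gamma$ along the preimage of a generic circle $\operatorname{Re}z=\mathrm{const}$, and apply the residue theorem to $w\omega$. The two sides of the cut together contribute $\kappa\dot q_N$, so
$$
\kappa\dot q_N=\frac{\omega}{dz}(\gamma_0)-\frac d{dt}\sum_s\int^{\gamma_s}\omega-\sum_{j<N}w(o_j).
$$
Combining this with (\ref{Liou}) gives
$$
\{\TT,h\}=-\dot\TT=\tr M(0)+\frac d{dt}\log\rho-\frac\omega{dz}(\gamma_0).
$$
Now (\ref{trace}) yields (\ref{ident}). Integration over $A_k$, with (\ref{om}), completes the proof.

The left side of (\ref{ident}) is the derivative of the Seiberg--Witten differential in the coupling at fixed periods. If the $A$-periods of $d\log\chi$ vanish, as they always do in the Calogero model, then $\omega$ is normalized in the usual way. By the standard formula for such differentials \cite{Fay}, the first term of (\ref{Tell}) is then, up to a function of the actions and of $\eta$,
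$$
\sum_s\sum_{j<N}\log\frac{\Theta_*\big(\mathcal A(\gamma_s)-\mathcal A(o_N)\big)}{\Theta_*\big(\mathcal A(\gamma_s)-\mathcal A(o_j)\big)} .
$$
Here $\mathcal A$ is the Abel map on $\Gamma$ cut along the canonical basis, and $\Theta_*$ is a theta function with a nonsingular odd characteristic.

As a check, take two Calogero particles with $p_1=-p_2=p$. The columns of $\Psi$ are constant, and the only pole of $c$ is $(z,\lambda)=(q_{12},p)$. For cycles with $\kappa=0$, formula (\ref{Tell}) becomes the $\eta$-derivative of $\int p\,dq_{12}$ at fixed action. This is the usual quadrature for one degree of freedom.

\subsection{Several couplings: Calogero models for root systems}

Let $R$ be a reduced root system of a finite reflection group $W$, with positive roots $R^+$ and reflections $\sigma_\alpha$. For $\mu=0$ it is arbitrary, and for $\mu=1$ it is assumed crystallographic. To each $W$-orbit $R_a\subset R$ assign a coupling $g_a>0$, and write $g_\alpha=g_a$ for $\alpha\in R_a$. Put $\nu_\alpha=\frac12g_\alpha|\alpha|^2$ and $V=s^{-2}$. The Hamiltonian is
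$$
H=\frac{p^2}2+\sum_{\alpha\in R^+}g_\alpha\nu_\alpha V(\alpha\cdot q),\qquad \alpha\cdot q>0\ \text{ for }\alpha\in R^+ .
$$
Let $W$ act on functions of $(p,q)$ through both arguments. Define the operators
$$
Y_\xi=\xi\cdot p+i\sum_{\alpha\in R^+}g_\alpha(\alpha\cdot\xi)\frac{e^{-\mu\alpha\cdot q/2}}{s(\alpha\cdot q)}\,\sigma_\alpha,\qquad
\mathsf M=i\sum_{\alpha\in R^+}\nu_\alpha V(\alpha\cdot q)\,\sigma_\alpha .
$$
With $p=-i\hbar\partial_q$, the $Y_\xi$ are the Dunkl ($\mu=0$) and Cherednik ($\mu=1$) operators in the Schr\"odinger gauge \cite{DC}. We use three of their standard properties. They commute. In an orthonormal basis, $\frac12\sum_jY_j^2=H+i\hbar\mathsf M$. For each simple root $\alpha$,
\begin{equation}\label{Hecke}
\sigma_\alpha Y_\xi-Y_{\sigma_\alpha\xi}\,\sigma_\alpha=-i\mu g_\alpha(\alpha\cdot\xi).
\end{equation}
Commutativity and (\ref{Hecke}) persist at $\hbar=0$. As in \cite{Ch}, the first order in $\hbar$ of $[H+i\hbar\mathsf M,Y_\xi]=0$ is the Lax equation $\{H,Y_\xi\}=[\mathsf M,Y_\xi]$.

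From now on $\hbar=0$. The classical limit of Heckman's expression for the shift operator \cite{shift} is the function
\begin{equation}\label{Ka}
K_a=\prod_{\alpha\in R_a^+}\big(Y_\alpha+i\mu\nu_\alpha\big)\cdot1 .
\end{equation}
It is a polynomial in the momenta and the couplings. Put also
$$
T_a^\infty(P|g_a)=\sum_{\alpha\in R_a^+}\arctan\frac{\mu\nu_\alpha}{\alpha\cdot P},\qquad
\Phi=\sum_a\int_0^{g_a}T_a^\infty(P|g')\,dg' .
$$
Both vanish in the rational case.

\begin{statement}\label{stW}
The functions $K_a$ have no zeros on the real phase space. The functions $T_a=\arg K_a$ satisfy (\ref{defT}), each for its own coupling $g_a$, in the canonical variables
$$
P=\lim_{t\to+\infty}p(t),\qquad Q=\lim_{t\to+\infty}\big(q(t)-tP\big)+\partial_P\Phi .
$$
They also satisfy the Whitham equations (\ref{Wh}).
\end{statement}

\subsubsection{Evolution of $K_a$}

Let $\alpha$ be simple. By (\ref{Hecke}), $\sigma_\alpha$ commutes with $Y_\alpha^2$ and with $Y_\xi$ for $\xi\perp\alpha$. Hence it commutes with every $\sigma_\alpha$-invariant polynomial in $Y$. Also by (\ref{Hecke}), $Y_\alpha+i\mu\nu_\alpha$ maps $\sigma_\alpha$-even functions to odd ones. Since $\sigma_\alpha$ permutes $R_a^+\setminus\{\alpha\}$, we get
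$$\sigma_\alpha K_a=-K_a\quad(\alpha\in R_a),\qquad \sigma_\alpha K_a=K_a\quad(\alpha\notin R_a).$$
So $W$ acts on $K_a$ by a character, and these relations hold for all roots.

The function $\mathsf M\cdot1$ is $W$-invariant and therefore commutes with all $Y_\xi$. The Lax equation now gives
\begin{equation}\label{Kdot}
\{H,K_a\}=\mathsf MK_a-(\mathsf M\cdot1)K_a=-2i\sum_{\alpha\in R_a^+}\nu_\alpha V(\alpha\cdot q)\,K_a=-i(\partial_{g_a}H)K_a .
\end{equation}
In particular, $|K_a|$ is conserved.

\subsubsection{Scattering}

The force is a positive combination of positive roots. For $\xi$ inside the chamber, $\xi\cdot p$ therefore increases, and it is bounded by energy conservation. So each $|V'(\alpha\cdot q(t))|$ is integrable in time. It follows that $p(t)$ has a limit $P$. Since the velocity is bounded, it also follows that $\alpha\cdot q\to\infty$ for all $\alpha\in R^+$.

Suppose that $R'=\{\alpha\in R^+:\alpha\cdot P=0\}$ is nonempty. Let $p'$ be the projection of $p$ on its span, and let $H'$ be $p'^2/2$ plus the potential terms of the roots in $R'$. Then $p'\to0$ and $H'\to0$. Only the other roots contribute to $\dot H'$, and for them $\alpha\cdot q\ge\delta t$ at large $t$, with some $\delta>0$. Hence $\dot H'=o(|V'(\delta t)|)$ and $H'=o(V(\delta t))$. But $\alpha\cdot q=o(t)$ for $\alpha\in R'$, so $H'\ge\mathrm{const}\cdot V(\delta t)$. This contradiction shows that $P$ lies inside the chamber.

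Along each trajectory $K_a$ thus tends to $\prod_{R_a^+}(\alpha\cdot P+i\mu\nu_\alpha)\ne0$. Since $|K_a|$ is conserved, $K_a$ has no zeros.

Once a trajectory is far from the walls, with $p$ close to $P$, the remaining total impulse is small. The bound $\alpha\cdot q(t)\ge\delta t$ therefore holds uniformly for nearby initial data and couplings. The force and its $g$-derivatives are then $O(t^{-3})$, and its gradient is $O(t^{-4})$. By the variational equation, the canonical maps $(p,q)\mapsto(p(t),q(t)-tp(t))$ converge locally uniformly together with their first derivatives in $p,q,g$. So $P$ and $Q^+=\lim(q(t)-tP)$ are canonical, and so are $P$ and $Q$. In the same limit the first derivatives of $T_a$ tend to those of $T_a^\infty$, as is clear from (\ref{Ka}).

\subsubsection{The flows and their compatibility}

Put $D_a=\partial_{g_a}-\{T_a,\cdot\}$. By (\ref{Kdot}), $D_aH=0$, so $D_a$ commutes with the time evolution. Therefore
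$$
D_a\,p(t)=(\partial_qT_a)(t)\to0,\qquad D_a\,q(t)=-(\partial_pT_a)(t)\to-\partial_PT_a^\infty .
$$
This gives $D_aP=0$ and $D_aQ^+=-\partial_PT_a^\infty$, and hence $D_aQ=0$. These are the equations (\ref{defT}).

The commutator $[D_a,D_b]$ annihilates $P$, $Q$ and the couplings, so it vanishes. Up to sign it is the Hamiltonian vector field of the left side of (\ref{Wh}), which is therefore constant on the phase space. This constant can be evaluated at $t\to\infty$. It is zero, because $T_a^\infty$ depends only on the momenta and on $g_a$. Statement \ref{stW} is proved.

For example, take the rational $B_2$ model, with coupling $g_1$ on the roots $\pm e_j$ and $g_2$ on $\pm e_1\pm e_2$. Formula (\ref{Ka}) gives
$$
T_1=\arg\left[\Big(p_1+\frac{ig_1}{q_1}\Big)\Big(p_2+\frac{ig_1}{q_2}\Big)-\frac{g_2^2}{(q_1-q_2)^2}+\frac{g_2^2}{(q_1+q_2)^2}\right].
$$
The function $T_2$ is given by the same expression in the variables $(q_1\pm q_2)/\sqrt2$ and $(p_1\pm p_2)/\sqrt2$, with $g_1$ and $g_2$ interchanged.

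\section{Conclusion}

In the Calogero--Ruijsenaars family, the coupling derivative of a Lax eigenvalue is, up to total derivatives, the trace of the corresponding $M$-operator. This makes the variable conjugate to the coupling computable for any number of particles. In the rational and hyperbolic models it is the phase of an elementary function. In the elliptic models one must add Abelian integrals over the poles of the eigenvector.

Several problems remain. Statement \ref{stE} is local and complex-analytic, and does not describe the flow near degenerate spectral curves. We have not treated the double-elliptic system, or the relativistic and elliptic models of other root systems. In the quantum theory, the shift operators realize the finite step $g\to g+\hbar$, but a closed formula for the infinitesimal generator $\hat T$ of \cite{MM} is not obtained here.

\end{document}
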